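\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Dcal{{\mathcal D}}
\def\Ecal{{\mathcal E}}
\def\Lcal{{\mathcal L}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Ycal{{\mathcal Y}}
\def\Zcal{{\mathcal Z}}
\def\pp{{\mathfrak p}}
\def\st{{\rm st}}
\def\bs{\backslash}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Un{\operatorname{U}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\proj{\operatorname{Proj}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Fil{\operatorname{Fil}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Rational elliptic surfaces over the Eisenstein ring]
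{The moduli space of rational elliptic surfaces over the Eisenstein ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckman and Looijenga identified the moduli space of complex rational elliptic
surfaces with an arrangement complement in a ball quotient of dimension $8$.
We prove their theorem over the Eisenstein ring with no prime inverted,
including the compactifications and the algebras of automorphic forms. We do
the same for the Deligne--Mostow theorem on twelve points. At the primes $2$
and $3$ the moduli problem has to be modified, and we show that this cannot be
avoided.
\end{abstract}

\maketitle

\section*{Introduction}
Where $6$ is invertible, a rational elliptic surface with a section has an
equation $y^2=x^3+3f_0x+2f_1$, with $f_0$ and $f_1$ binary forms of degree $4$
and $6$. Its singular fibers lie over the zeros of $\Phi=f_0^3+f_1^2$. When
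$\Phi$ is square free, the Jacobian of the curve $w^6=\Phi$ has a quotient
$A_\Phi$ of dimension $10$ with multiplication by the Eisenstein ring
$\Ocal=\ZZ[\omega]$, $\omega=e^{2\pi i/6}$. By Deligne and Mostow
\cite{DM,Mostow}, the map $\Phi\mapsto A_\Phi$ identifies the GIT moduli space
of complex binary forms of degree $12$ with a compactified ball quotient of
dimension $9$. Heckman and Looijenga \cite{HL} showed that the forms
$f_0^3+f_1^2$ account for a subball of dimension $8$. They deduced that the
moduli space of rational elliptic surfaces with reduced discriminant is the
complement of four divisors $\Delta(6),\Delta(9),\Delta(15),\Delta(18)$ in a
quotient of that subball. They also recovered Miranda's GIT compactification
\cite{Miranda} from the automorphic forms with poles along the first two.

These are theorems over $\CC$, but the two ball quotients have natural models
over $\Ocal$. The larger one is the complex fiber of a moduli space $Y$ of
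abelian tenfolds. The smaller one is the complex fiber of a Kudla--Rapoport
divisor $Z\to Y$, which classifies such tenfolds together with a homomorphism
of norm $6$ from an elliptic curve with multiplication by $\Ocal$. Our purpose
is to determine these models at every prime.

The primes $2$ and $3$ are the difficult ones, since the covering $w^6=\Phi$
becomes inseparable there. We replace it by the family of K3 surfaces
\[
y(y-b)=x(x-a)(x-\omega a)+c,
\]
where $a,b,c$ are binary forms of degree $4,6,12$. The group that relates
these equations is not reductive, but there is nevertheless a projective
quotient $\Dcal^*$ over $\Ocal$. It has open subsets
$\Dcal^\st\supset\Dcal$ of stable and of smooth surfaces. The equations with
$c=0$ give moduli spaces $\Mcal'\supset\Mcal$ in the same way, and a
normalization $\Mcal^*$ over $\Dcal^*$. Over $\Ocal[1/6]$ these are the usual
moduli spaces of twelve points and of rational elliptic surfaces. Our main
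result, Theorem \ref{main}, says that the period map is an isomorphism of
arrows over all of $\spec\Ocal$:
\[
\begin{array}{ccc}
(\Mcal^*,\Mcal)&\cong&(Z^*,\ Z-\bigcup_d\Delta(d))\\
\big\downarrow&&\big\downarrow\\
(\Dcal^*,\Dcal)&\cong&(Y^*,\ Y^\circ).
\end{array}
\]
Here the star on the right denotes the Satake--Baily--Borel compactification,
and $Y^\circ$ is the complement of the mirror divisor. On the open parts this
is an isomorphism of stacks, and it identifies the Mordell--Weil lattice of
the K3 surface with a lattice of homomorphisms (Theorem \ref{stacks}). The
integral automorphic forms on $Z$ with poles along $\Delta(6)\cup\Delta(9)$
turn out to be the integral joint invariants of a binary quartic and a binary
sextic (Theorem \ref{forms}).

In particular, the theorem of Heckman and Looijenga holds for rational
elliptic surfaces in every characteristic $p\ge5$. In characteristic $2$ and
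$3$ our $\Mcal$ no longer classifies elliptic surfaces, and it could not: the
period map sends their eight moduli into a locus of dimension at most $2$,
respectively $4$ (Proposition \ref{wild}).

The arithmetic nature of period maps of this kind was first examined by Kudla
and Rapoport \cite{KRocc}, for cubic surfaces, cubic threefolds and curves of
genus $3$ and $4$. They descended these maps to the reflex field and
conjectured an extension away from the ramified prime. The closest earlier
work is that of Achter \cite{Achter}, who extended several such maps over
$\ZZ[\zeta_n,1/2n]$. Among them is Kond\=o's map for curves of genus $4$ over
$\Ocal[1/6]$, which bears on our case because a rational elliptic surface has
a branch curve of genus $4$. Over $\CC$, the relation between the two
compactifications in \cite{HL} has been refined to a wall crossing by Hattori
and Maeda \cite{HM}.

Several of our tools are borrowed. The normal form above is an instance of the
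deformation from Kummer to Artin--Schreier equations \cite{SOS}. That the
stack underlying $Y$ is smooth even at $3$ is a case of the exotic smoothness
of Pappas--Rapoport \cite{PR} and Rapoport--Smithling--Zhang \cite{RSZ}. The
period map is extended by the purity theorem of Vasiu and Zink \cite{VZ}. The
comparison of two projective schemes that agree in codimension one follows
Looijenga \cite{Looijenga}. It then remains to rule out that the period map
contracts a fiber of $\Dcal^*$. Instead of proving a local Torelli theorem, we
follow the generic point of a fiber of $Y$ backwards, and show that monodromy
prevents it from landing outside $\Dcal$.

Section \ref{complex} records what we need from \cite{HL}. Sections
\ref{git} and \ref{shimura} construct the two sides of the isomorphism and are
independent of each other. Section \ref{prym} studies the reduction of
$A_\Phi$. This is applied to twelve points in Section \ref{twelve} and to
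rational elliptic surfaces in Section \ref{res}. Section \ref{small} returns
to the primes $2$ and $3$. The deformation theory is collected in an appendix.

\tableofcontents

\section{The period map in characteristic zero}\label{complex}
We put $K=\QQ(\omega)$ and $\theta=\omega-\omega^{-1}$, so that $\theta^2=-3$.
All schemes are over $\Ocal$. The letter $\pp$ denotes a nonzero prime of
$\Ocal$, and $k$ an algebraically closed field over $\Ocal$ of characteristic
$p\ge0$. We write $H_n$ for the affine space of binary forms of degree $n$,
and $t$ for an affine coordinate on $\PP^1$. The coefficient of $t^i$ in a
form $a$ is $a_i$.

Let $\Phi\in H_{12}$ be square free, over a field containing $K$. The curve
$C_\Phi:w^6=\Phi$ has the automorphism $\tau:w\mapsto\omega w$. Its
\emph{Prym variety} $A_\Phi$ is the quotient of its Jacobian by the image of
$\tau^2-\tau+1$, and $\omega\in\Ocal$ acts on it as $\tau$. The differential
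$\eta=dt/w$ spans the $\bar\omega$-eigenspace of its cotangent space.

Over $\CC$, the homology of $A_\Phi$ is a Hermitian lattice $(\Lambda,\psi)$
of signature $(9,1)$ for which $\psi/\theta$ is $\Ocal$-valued and unimodular
\cite[\S4 and Appendix]{HL}. So a rational multiple of the polarization
induced by the Jacobian is a polarization with kernel $A_\Phi[\theta]$. All of
this works in families.

Let $\BB$ be the ball of $\Lambda$. An \emph{$n$-vector} is a $z\in\Lambda$
with $\psi(z,z)=n$, and a \emph{mirror} is the subball orthogonal to a
$3$-vector. The $6$-vectors form one $\Un(\Lambda)$-orbit. Let $\Lambda_o$ be
the orthogonal complement of one of them, and $\BB_o$ its ball. The stabilizer
of $\Lambda_o$ is $\Un(\Lambda_o)$ \cite[Appendix]{HL}.

Let $\Dcal^*_\CC\supset\Dcal_\CC^\st\supset\Dcal_\CC$ be the quotients of the
semistable, stable and square free forms of degree $12$. Let
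$\Mcal'_\CC\supset\Mcal_\CC$ be the $\GL_2$-orbit spaces of the pairs
$(f_0,f_1)$ for which $f_0^3+f_1^2$ is stable, respectively square free. For
an automorphic form $F$ of weight $6m$ we write
$F(A_\Phi)=\hat F(\Phi)\eta^{6m}$.

\begin{theorem}[{\cite{DM,Mostow}, \cite[\S\S2, 7, 9]{HL}}]\label{HLthm}
\leavevmode
\begin{enumerate}
\item[(i)] The period map identifies $\Dcal_\CC^\st$ with
$\Un(\Lambda)\bs\BB$, and $\Dcal_\CC^*$ with its Satake--Baily--Borel
compactification. It identifies $\Dcal_\CC$, as an orbifold, with the
complement of the mirrors. The map $F\mapsto\hat F$ identifies the forms of
weight $6m$ with the $\SL_2$-invariants of degree $m$ on $H_{12}$.
\item[(ii)] The varieties $\Mcal_\CC$ and $\Un(\Lambda_o)\bs\BB_o$ map
birationally to the same hypersurface in $\Dcal_\CC^\st$. This identifies
$\Mcal_\CC$ with the complement in $\Un(\Lambda_o)\bs\BB_o$ of the traces of
the mirrors. These traces form four irreducible divisors $\Delta(d)$,
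$d=6,9,15,18$. Of their generic points, $\Mcal'_\CC$ contains just those with
$d=15,18$.
\item[(iii)] The map $F\mapsto\hat F$ identifies the forms of weight $6m$ for
$\Un(\Lambda_o)$ with poles along $\Delta(6)\cup\Delta(9)$ with the
$\SL_2$-invariants of degree $6m$ on $H_4\times H_6$. Here the coefficients of
$f_0$ and $f_1$ have degree $2$ and $3$.
\end{enumerate}
\end{theorem}

\section{Weierstra\ss\ models with sixfold symmetry}\label{git}

\subsection{An integral normal form}
Put $q(x,a)=x(x-a)(x-\omega a)$ and $\epsilon=2-\omega=-\omega\theta$. The
roots of $q$ form an equilateral triangle, and
$q(x,a)=(x-a/\epsilon)^3+a^3/\theta^3$. For $v=(a,b,c)$ in
$V:=H_4\times H_6\times H_{12}$, let $W_v\to\PP^1$ be the Weierstra\ss\
fibration
\begin{equation}\label{normalform}
y(y-b)=q(x,a)+c,
\end{equation}
where $x$ and $y$ are fiber coordinates on the line bundles of degree $4$ and
$6$. Where $6$ is invertible, this reads
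\[
(y-b/2)^2=(x-a/\epsilon)^3+\Phi,\qquad \Phi:=c+b^2/4+a^3/\theta^3 .
\]
The discriminant of \eqref{normalform} is the square of
$\delta:=4\theta^3\Phi=4a^3+\theta^3b^2+4\theta^3c$.

Substituting $(x+r,y+s)$ for $(x,y)$ preserves the normal form. This defines
an action of the vector group $N:=H_4\times H_6$:
\[
(r,s)\cdot(a,b,c)=\bigl(a-\epsilon r,\ b-2s,\ c+q(r,a)-s(s-b)\bigr).
\]
We put $G:=N\rtimes\GL_2$. The coefficients of $a$ and $r$ get degree $2$,
those of $b$ and $s$ degree $3$, and those of $c$ degree $6$.

Let $V_o\subset V$ be defined by $c=0$. Then $(r,s)\cdot v$ lies in $V_o$
exactly when $(r,s)$ is a section of $W_v$. Over $\Ocal[1/6]$ we identify
$V_o$ with the space of Weierstra\ss\ equations of rational elliptic surfaces
by $f_0=a/\theta$, $f_1=b/2$. Then $\Phi=f_0^3+f_1^2$.

\subsection{Singularities}
We call $v\in V(k)$ \emph{stable} if its $G(k)$-orbit contains no triple that
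vanishes at $t=0$ to order at least $(2,3,6)$. Let $U\subset V$ be the open
set where $W_v$ is smooth, and put $U_o=U\cap V_o$.

\begin{lemma}\label{sing}
\leavevmode
\begin{enumerate}
\item[(i)] The points of $U$ are stable. The set $V-U$ is the closure of its
generic fiber, which is the zero set of the discriminant of $\Phi$.
\item[(ii)] Outside a subset of codimension $2$ in $V_k$, the surface $W_v$
has at most one singular point, and that point is of type $A_2$.
\item[(iii)] If $v$ is stable, then $W_v$ is a K3 surface with at most
rational double points.
\item[(iv)] $U_o(k)$ is not empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface is smooth along its zero section. Any other point can be moved by
$G$ to $x=y=t=0$, and is then singular exactly when $a_0=b_0=c_0=c_1=0$. So
$V-U$ is swept out by the $G$-translates of a linear subspace. It is therefore
irreducible, and (i) follows.

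This singular point is of type $A_2$ if $b_1^2+4c_2\ne0$. A worse singularity
thus imposes $5$ conditions, at a point that depends on $3$ parameters. Two
singular points lie in different fibers, since a Weierstra\ss\ cubic has at
most one. They can be moved to $x=y=0$, $t=0,\infty$. So they impose $8$
conditions and depend on $6$ parameters. This proves (ii).

For (iii), let the origin be singular. If $p\ne2,3$, we make $a=b=0$ and find
$y^2=x^3+c$ with $2\le\ord c\le5$. For $p=2,3$ we give the quasi-homogeneous
principal part, up to scaling.

If $p=2$, we make $a=0$. For $b_1\neq0$ we have an $A_2$-point. If $b_1=0$, we
remove $c_2$ by taking for $s$ a multiple of $t$. When now $c_3\ne0$, the
principal part is $y^2+x^3+t^3$. When $c_3=0$, we remove $c_4$ by a multiple
of $t^2$. Stability then gives $b_2\ne0$, or else $c_5\ne0$, and the principal
part is $y^2+t^2y+x^3$, respectively $y^2+x^3+t^5$.

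If $p=3$, we make $b=0$ and have $y^2=x^3-a^2x+c$. For $c_2\ne0$ we have an
$A_2$-point. If $c_2=0$, we remove $c_3$ by taking for $r$ a multiple of $t$.
When $a_1\ne0$, the principal part is $y^2-x^3+t^2x$. When $a_1=0$, stability
gives $y^2-x^3-t^m$ with $m=4$ or $5$.

These principal parts define rational double points \cite{ArtinRDP}. Our
singularity is a deformation of its principal part, so it is one too. As $W_v$
has trivial dualizing sheaf and no irregularity, (iii) follows.

For (iv), take $(a,b)=(t^4,1)$ if $p\ne2,3$. If $p=3$, a singular point lies
over a common zero of $a$ and $bb'$, and a general pair has none. If $p=2$,
put $e=a/\epsilon$, and take $b$ square free and prime to $e$. A singular point
then satisfies $b=0$, $y^2=e^3$ and $b'y=e^2e'$. This has no solution after
$b$ is multiplied by a general scalar.
\end{proof}

We shall use (iii) together with Artin's theorem on simultaneous resolution
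\cite{ArtinRes}. Let $R$ be a complete discrete valuation ring with perfect
residue field, and let $v\in V(R)$ have generic point in $U$ and stable
reduction. The theorem says that after a finite extension of $R$ there is a
smooth proper algebraic space over $R$ with a morphism to $W_v$, which is an
isomorphism on the generic fiber and the minimal resolution on the special
fiber.

\subsection{The discriminant compactification}
Let $I$ be the graded ring of invariants of $N\rtimes\SL_2$ on $V$. It equals
$\Ocal[V]\cap K[H_{12}]^{\SL_2}$, where a function on $H_{12}$ is evaluated at
$\Phi$. In particular it is normal. We put $\Dcal^*:=\proj I$.

\begin{proposition}\label{quotient}
The $\Ocal$-algebra $I$ is finitely generated. The morphism $V\to\spec I$ is
surjective and maps closed invariant sets to closed sets, also after a flat
base change to a discrete valuation ring.

The stable points form the preimage of an open set $\Dcal^\st\subset\Dcal^*$,
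whose geometric points are the stable $G$-orbits. Stable points have finite
stabilizers. The complement of $\Dcal^\st$ is the closure of the cusp of
$\Dcal^*_K$. The closure of any orbit over that complement contains a triple
\begin{equation}\label{cusp}
(\alpha t^2,\beta t^3,\gamma t^6)\quad\text{with}\quad
\delta(\alpha,\beta,\gamma)\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
We first divide by $N$. Over $\Ocal[1/6]$ the quotient is $H_{12}$, and the
subspace $S=\{a=b=0\}$ maps isomorphically to it. Over the local rings at $2$
and at $\theta$ we take instead
\[
S=\{a=0,\ c_i=0\text{ for }2\mid i\},\qquad
S=\{b=0,\ c_i=0\text{ for }3\mid i\}.
\]
The action map $N\times S\to V$ is a graded morphism of affine spaces of
relative dimension $25$. The orbit of $0$ consists of the triples
$(-\epsilon r,-2s,r^3-s^2)$. In the closed fiber, such a triple lies in $S$
only if $r=s=0$. So the action map is finite. As source and target are
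regular, it is also flat and surjective.

The action of $N$ therefore restricts to a finite flat groupoid on $S$, which
by descent has the same ring of invariants. Put $T=\spec\Ocal[V]^N$. By
\cite[V, 4.1]{SGA3}, locally over $\spec\Ocal$ the map $S\to T$ is finite and
surjective, and $T(k)=V(k)/N(k)$. So $T$ is of finite type over each of our
three localizations, hence over $\Ocal$. A closed $N$-invariant set has closed
image in $T$, because that is the image of its intersection with $S$.

Now Seshadri's invariant theory over $\Ocal$ \cite{Seshadri} applies to the
action of $\SL_2$ on $T$. It gives all the assertions, once stability has been
determined. The map $S\to T$ is finite and equivariant for the diagonal torus.
So a point of $S$ has a limit under a one parameter subgroup of this torus
exactly when its image has one. By the Hilbert--Mumford criterion, our stable
points are thus those with stable image in $T$. Moreover, the closure of any
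other orbit contains a triple $(\alpha t^2,\beta t^3,\gamma t^6)$.

If $\delta(\alpha,\beta,\gamma)=0$, the plane cubic with these coefficients is
singular. Moving its singular point to the origin makes the triple zero, so it
is unstable. Otherwise a translation by multiples of $(t^2,t^3)$ leaves one
nonzero entry, namely $\beta$ if $p=2$, $\alpha$ if $p=3$, and $\gamma$ in all
other cases. So the triples \eqref{cusp} lie in one orbit. Hence the closed
set $\Dcal^*-\Dcal^\st$ has at most one geometric point in each fiber, and it
contains the cusp.
\end{proof}

In particular the fibers of $\Dcal^*$ are irreducible. By Lemma
\ref{sing}(i), $U$ is the set where one element of $I$ does not vanish. It is
thus the preimage of an affine open set $\Dcal\subset\Dcal^\st$, which is its
categorical quotient.

\begin{lemma}\label{lift}
Let $R$ be a complete discrete valuation ring with fraction field
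$L\supset K$. After a finite extension, any $R$-point of $\Dcal^*$ with
generic point in $\Dcal$ is the image of a $v\in V(R)$ whose reduction is
stable or of the form \eqref{cusp}.
\end{lemma}

\begin{proof}
Lift the generic point to $U(L)$, and let $X\subset V_R$ be the closure of its
$G$-orbit. The image of $X$ in $\spec I_R$ is a closed cone, so $X$ has a point
over the given special point. Being closed and invariant, it has one that is
stable or of the form \eqref{cusp}. As $X$ is integral and flat over $R$, there
is a quasi-section through that point with generic point in the orbit.
\end{proof}

\subsection{Miranda's compactification}
We put $I_o=\Ocal[V_o]^{\SL_2}$ and $\Mcal^M=\proj I_o$. A point of $V_o$ that
is stable in our sense is stable for $\SL_2$. So the $\GL_2$-orbits of such
points form an open set $\Mcal'\subset\Mcal^M$. Restriction of invariants
defines an affine morphism $\Mcal'\to\Dcal^\st$. Let $\Mcal$ be the preimage
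of $\Dcal$, that is, the orbit space of $U_o$.

The fiber of this morphism over $v$ is a quotient of the set of sections
$(r,s)$ of $W_v$. These give a bounded family of $(-2)$-curves on a K3
surface, so there are finitely many. Let $\Mcal^*$ be the normalization of
$\Dcal^*$ in the function field of $\Mcal$. By Zariski's main theorem,
$\Mcal'$ is open in $\Mcal^*$.

\begin{proposition}\label{fibers}
The preimage of $\Dcal$ in $\Mcal^*$ is $\Mcal$. Every fiber of
$\Mcal^*\to\spec\Ocal$ is irreducible and meets $\Mcal$.
\end{proposition}

\begin{proof}
Let $\xi\in\Mcal^*$ lie over a stable surface that is smooth or has a single
$A_2$-point. We claim that $\xi\in\Mcal'$. Take a complete discrete valuation
ring $R$ with algebraically closed residue field, and an $R$-point of
$\Mcal^*$ with special point $\xi$ and generic point in $\Mcal_K$. By Lemma
\ref{lift}, after a finite extension it is given by a $v\in V(R)$ with stable
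reduction and a section $\sigma=(r,s)$ over the fraction field. If $r$ and $s$
are integral, then $(r,s)\cdot v\in V_o(R)$ and the claim follows.

Suppose they are not. Then $\sigma$ reduces to the zero section $\sigma_0$
over the generic point of $\PP^1_k$. On a simultaneous resolution,
$\sigma-\sigma_0$ therefore specializes to a divisor supported in fibers. Its
self-intersection is $-4$, because $\sigma$ and $\sigma_0$ are disjoint
$(-2)$-curves. But modulo the fiber class, such divisors form the zero lattice
or $A_2(-1)$, and neither represents $-4$. This proves the claim and the first
assertion.

An irreducible component of a fiber of $\Mcal^*$ has dimension $8$ and is
finite over $\Dcal^*$. The points of that fiber of $\Dcal^*$ to which the
claim does not apply form a set of dimension at most $7$, by Lemma
\ref{sing}(ii). So the component meets $\Mcal'$. The fibers of $\Mcal'$ are
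irreducible, and they meet $\Mcal$ by Lemma \ref{sing}(iv).
\end{proof}

\section{Integral models of the ball quotients}\label{shimura}

\subsection{The moduli problems}
Consider triples $(A,\iota,\lambda)$ over an $\Ocal$-scheme. Here $A$ is an
abelian scheme of dimension $10$, $\iota$ is an action of $\Ocal$, and
$\lambda$ is a polarization with kernel $A[\theta]$ whose Rosati involution
induces conjugation on $\Ocal$. Let $\Ycal$ be the stack of those triples for
which
\begin{equation}\label{signature}
\text{the image of $\iota(\omega)-\omega$ on $\Lie A$ is a line subbundle.}
\end{equation}
The dual of this subbundle is the automorphic line bundle $\Lcal$. The Prym
varieties $A_\Phi$ are points of $\Ycal$, and $\eta$ spans their $\Lcal$.

Let $\Ecal$ be the stack of elliptic curves $E$ with an action of $\Ocal$ that
induces the scalar action on $\Lie E$. It is proper and \'etale over $\Ocal$,
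with one geometric point in each fiber. The \emph{norm} of
$\phi\in\Hom_\Ocal(E,A)$ is the integer $\phi^\vee\lambda\phi$. Following
\cite{KRglobal}, let $\Zcal(n)$ be the stack of triples $(E,A,\phi)$ with
$\phi$ of norm $n>0$. It is finite and unramified over $\Ecal\times\Ycal$. The
next proposition is proved in the appendix.

\begin{proposition}\label{models}
\leavevmode
\begin{enumerate}
\item[(i)] The stack $\Ycal$ is closed in the stack of all triples. It is
smooth over $\Ocal$, with complex fiber $[\Un(\Lambda)\bs\BB]$.
\item[(ii)] Formally locally, $\Zcal(n)$ is defined in $\Ecal\times\Ycal$ by
one equation. Over $\CC$ it is uniformized by the subballs orthogonal to the
$n$-vectors.
\item[(iii)] The stacks $\Zcal(3)$ and $\Zcal(6)$ are normal and flat over
$\Ocal$. They are smooth over $\Ocal$, except possibly at finitely many points
of $\Zcal(6)$ in characteristic $2$.
\end{enumerate}
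\end{proposition}

We write $Y$ and $Z$ for the coarse spaces of $\Ycal$ and $\Zcal(6)$. Both are
normal, $Z$ is finite over $Y$, and $Z_\CC=\Un(\Lambda_o)\bs\BB_o$. Let
$\Ycal^\circ$ and $Y^\circ$ be the complements of the image of $\Zcal(3)$.

\subsection{Satake--Baily--Borel compactification}
Zarhin's construction $A\mapsto(A\times A^\vee)^4$ defines a finite morphism
from $Y$ to the moduli scheme of principally polarized abelian varieties of
dimension $80$. Normalizing the minimal compactification of the latter
\cite[V.2]{FC} in $Y$ and in $Z$ gives normal projective $\Ocal$-schemes $Y^*$
and $Z^*$. Their complex fibers are the Satake--Baily--Borel
compactifications. A point of $Y$ over a complete discretely valued field
specializes into $Y$ exactly when $A$ has potentially good reduction.

\begin{lemma}\label{boundary}
The boundary $Y^*-Y$ is finite over $\Ocal$.
\end{lemma}

\begin{proof}
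A boundary point is the specialization of some $A$ in characteristic zero with
bad semistable reduction. The Raynaud extension of $A$ is an extension of an
abelian scheme $B$ by a nontrivial torus, and $\Ocal$ acts on both. The
eigenvalues $\omega$ and $\bar\omega$ occur equally often on the Lie algebra
of the torus. So $B$ has signature $(8,0)$, and its geometric generic fiber is
$E^8$. The image of our point in the minimal compactification is then the
reduction of $E^{64}$ with a principal polarization. Up to isomorphism there
are finitely many of those \cite{NN}.
\end{proof}

Given $\pp$, we fix a prime $\ell\equiv1\pmod3$ that is invertible at $\pp$.
Then $H^1(A,\QQ_\ell)$ is the sum of two eigenspaces $H'$ and $H''$ for
$\Ocal$.

\begin{proposition}\label{monodromy}
The fiber of $\Ycal$ at $\pp$ is geometrically irreducible. No subgroup of
finite index in its geometric monodromy group stabilizes a line in $H'$ or in
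$H''$.
\end{proposition}

\begin{proof}
We work over the completed strict henselization of $\Ocal_\pp$. Let $Y_n$,
$n\ge1$, be a connected component of the \'etale cover of $\Ycal$ that
trivializes $A[\ell^n]$. This is a smooth scheme. Let $Y_n^*$ be the
normalization of $Y^*$ in it.

The special fiber of $Y^*_n$ is connected by Zariski's theorem. At its closed
points, the completed local rings of $Y^*_n$ are normal domains of dimension
$10$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, a
hypersurface in such a ring has connected punctured spectrum. So the special
fiber stays connected when finitely many points are removed. By Lemma
\ref{boundary} the special fiber of $Y_n$ is connected, and being smooth it is
irreducible.

This gives the first assertion. As it holds for all $n$, the special fiber of
$Y_1$ has the same $\ell$-adic monodromy group as $Y_1$. That group contains a
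subgroup of finite index of $\Un(\Lambda)$. By Borel's density theorem, any
such subgroup acts irreducibly on $H'$ and on $H''$.
\end{proof}

\section{Reduction of the Prym variety}\label{prym}
In this section we work over $\Ocal_\pp$. Let $E$ be the curve $y(y-1)=x^3$ if
$\pp\nmid3$, and $y^2=q(x,1)$ if $\pp\mid3$. It is an elliptic curve over
$\Ocal_\pp$ and defines an \'etale cover of $\Ecal$. Its generic fiber has an
equation $y^2=x^3+\Phi_0$ with $\Phi_0\in K^\times$.

For $v\in U_K$ we put $C_v=C_{\Phi/\Phi_0}$ and $A_v=A_{\Phi/\Phi_0}$. These
are twists of $C_\Phi$ and $A_\Phi$. Let $P_v\subset H^2(W_v,\QQ_\ell)$ be the
orthogonal complement of the fiber and the zero section. Cohomology is always
that of geometric fibers.

\begin{lemma}\label{kunneth}
As local systems on $U_K$ we have
$P_v\cong(H^1(A_v)\otimes H^1(E))^{\mu_6}$. So $P_v$ is the sum of twists of
$H'$ and $H''$ by characters that are unramified at $\pp$.
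\end{lemma}

\begin{proof}
Away from the zeros of $\Phi$, the map $(w,x,y)\mapsto(w^2x,w^3y)$ identifies
$(C_v\times E)/\mu_6$ with $W_v$. Let $\pi:W_v\to\PP^1$ and
$\rho:C_v\to\PP^1$ be the projections. Then
$R^1\pi_*\QQ_\ell=(\rho_*\QQ_\ell\otimes H^1(E))^{\mu_6}$, as both sides
vanish at the zeros of $\Phi$. The fibers of $\pi$ are irreducible, so
$P_v=H^1(\PP^1,R^1\pi_*\QQ_\ell)=(H^1(C_v)\otimes H^1(E))^{\mu_6}$. Only the
primitive characters of $\mu_6$ contribute, and these make up $H^1(A_v)$.
\end{proof}

\begin{proposition}\label{extension}
The family $A_v$ extends to a morphism $U\to\Ycal$ over $\Ocal_\pp$. Hence the
period map extends to a morphism $\Dcal\to Y$.
\end{proposition}

\begin{proof}
The sheaf $P_v$ is lisse on $U$. By Lemma \ref{kunneth} and the criterion of
N\'eron--Ogg--Shafarevich, $A_v$ has good reduction at the generic point of
the special fiber of $U$.

We now use the theorem of Vasiu and Zink \cite[Corollary 5]{VZ}. It concerns a
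smooth scheme over a discrete valuation ring of mixed characteristic $(0,p)$
with ramification index $e\le p-1$. An abelian scheme on an open set that
contains the generic fiber and the generic points of the special fiber then
extends to the whole scheme. For $\Ocal_\pp$ we have $e=2$ if $p=3$, and $e=1$
otherwise. So the theorem applies at every prime.

Homomorphisms of abelian schemes over a normal base extend from the generic
point \cite[I.2.7]{FC}. Hence $\iota$ and the isomorphism
$\lambda\,\iota(\theta)^{-1}$ extend. The resulting triple lies in $\Ycal$ by
Proposition \ref{models}(i). The morphism $U\to Y$ is invariant, since it is
so over $K$, and so it descends to $\Dcal$.
\end{proof}

\begin{proposition}\label{degeneration}
Let $R$ be a complete discrete valuation ring dominating $\Ocal_\pp$, with
perfect residue field and fraction field $L$. Let $v\in V(R)$ have generic
point in $U$ and reduction $\bar v$.
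\begin{enumerate}
\item[(i)] If $\bar v$ is stable, then $A_v$ has potentially good reduction.
\item[(ii)] If moreover $\bar v\notin U$, then an open subgroup of the Galois
group of $L$ stabilizes a line in $H'$ or in $H''$.
\item[(iii)] If $\bar v$ is of the form \eqref{cusp}, then $A_v$ does not have
potentially good reduction.
\end{enumerate}
\end{proposition}

\begin{proof}
We may replace $L$ by finite extensions. If $\bar v$ is stable, a simultaneous
resolution identifies $H^2(W_v)$ with the cohomology of the minimal resolution
of $W_{\bar v}$. So inertia acts trivially. If $W_{\bar v}$ is singular, an
exceptional curve gives a nonzero vector in $P_v(1)$ with finite Galois orbit.
Now (i) and (ii) follow from Lemma \ref{kunneth}.

For (iii), consider the completion of $L(t)$ at the generic point of the
special fiber of $\PP^1_R$. We claim that $\Phi$ is a square and a cube in it,
once $L$ has been enlarged. The reduction of $\delta=4\theta^3\Phi$ is a
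nonzero multiple of $t^6$. By Hensel's lemma, $\Phi$ is thus a square if
$p\ne2$ and a cube if $p\ne3$. For the other two cases we use the integral
polynomials
\begin{align*}
(y-b/2)^2-\Phi&=y(y-b)-c-a^3/\theta^3&&(p=2),\\
(x-a/\epsilon)^3+\Phi&=q(x,a)+c+b^2/4&&(p=3).
\end{align*}
We have $\beta\neq0$ in the first case and $\alpha\ne0$ in the second. So the
reductions have simple roots, which are constant multiples of $t^3$,
respectively $t^2$. These lift, and the claim follows.

Choose a $\mu_6$-equivariant semistable model of $C_v$ that dominates
$\PP^1_R$. We arrange that the ramification points reduce to smooth points,
and that $\mu_6$ acts without inversions on the dual graph $\Gamma$. The
quotient is a semistable model of $\PP^1$, with dual tree $\Gamma/\mu_6$. By
the claim, the vertex $o$ of this tree that belongs to $\PP^1_R$ has six
preimages.

Take a branch point that reduces to $0$ and one that reduces to $\infty$. The
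geodesic joining their vertices passes through $o$. Lift it to a path $g$ in
$\Gamma$. The end points of $g$ are fixed by $\tau$, whereas the paths
$\tau^ig$ use different edges over $o$. So $\sum_{i=0}^5\omega^i\tau^ig$ is a
nonzero class in $H_1(\Gamma,\CC)$ with eigenvalue $\bar\omega$. Since
$H_1(\Gamma,\ZZ)$ is the character group of the toric part of the reduction of
the Jacobian, the reduction of $A_v$ has a nontrivial toric part.
\end{proof}

\section{The moduli space of twelve points}\label{twelve}

\begin{theorem}\label{DMint}
The period map extends to an isomorphism of $\Ocal$-schemes
\[
(\Dcal^*,\Dcal^\st,\Dcal)\cong(Y^*,Y,Y^\circ).
\]
\end{theorem}

\begin{proof}
The period map is defined over $K$. By Theorem \ref{HLthm}(i) it therefore
identifies $\Dcal^*_K$ with $Y^*_K$. We first show that the resulting
birational map is an isomorphism in codimension one.

Let $\xi$ be the generic point of the fiber of $Y$ at $\pp$. Its local ring
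$R_\xi$ is a discrete valuation ring, and so has a center $\zeta$ on the proper
scheme $\Dcal^*$. Consider the local ring of $Y_1$ at the generic point of its
special fiber, in the notation of the proof of Proposition \ref{monodromy}.
Enlarge it to a complete discrete valuation ring $R$ whose residue field is
the perfection of the original one. Then $R$ dominates $R_\xi$ and carries an
abelian scheme $A$. By Proposition \ref{monodromy}, no open subgroup of the
Galois group of its fraction field stabilizes a line in $H'$ or $H''$.

Apply Lemma \ref{lift} to $\spec R\to\Dcal^*$. It yields a $v$ such that $A_v$
becomes isomorphic to $A$ over a finite extension. Proposition
\ref{degeneration}(iii) excludes that $\bar v$ has the form \eqref{cusp}. Part
(ii) excludes that it is stable but not in $U$. Hence $\zeta\in\Dcal$.

By Proposition \ref{extension}, the period map is thus a morphism at $\zeta$.
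It sends $\zeta$ to the center of $R_\xi$ on $Y$, which is $\xi$. So the local
rings at $\zeta$ and $\xi$ contain each other. It follows that $\zeta$ has
codimension one, and so is the generic point of its fiber. The fibers of
$\Dcal^*$ and $Y^*$ are irreducible, by Propositions \ref{quotient} and
\ref{monodromy} and Lemma \ref{boundary}. So these schemes have a common open
set $\Omega$ whose complement has codimension at least $2$ in both.

Choose an ample line bundle on each. The ring $I_K$ is factorial, so the class
group of $\Dcal_K^*$ has rank one. Suitable positive powers of the two bundles
therefore agree on the generic fiber. On $\Omega$ they differ by a vertical
divisor. A multiple of that divisor is principal, because the fibers are
irreducible and $\Ocal$ is a principal ideal domain. So we may assume that the
bundles agree on $\Omega$. By normality they have the same algebra of
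sections, and hence $\Dcal^*\cong Y^*$.

A stable triple lifts to characteristic zero with generic point in $U$. So
$\Dcal^\st$ maps into $Y$ by Proposition \ref{degeneration}(i). Its complement
is the closure of the cusp, and so maps into $Y^*-Y$. Finally,
$\Dcal^\st-\Dcal$ and $Y-Y^\circ$ are the closures of their generic fibers, by
Lemma \ref{sing}(i) and Proposition \ref{models}(iii). These generic fibers
correspond by Theorem \ref{HLthm}(i).
\end{proof}

\section{Moduli of rational elliptic surfaces}\label{res}
From now on $\Delta(d)$ denotes the closure in $Z$ of the divisor of that name
in Theorem \ref{HLthm}.

\begin{theorem}\label{main}
The period map extends to an isomorphism of arrows over $\spec\Ocal$:
\[
\begin{array}{ccc}
(\Mcal^*,\Mcal',\Mcal)&\cong&
\bigl(Z^*,\ Z-(\Delta(6)\cup\Delta(9)),\ Z-\bigcup_d\Delta(d)\bigr)\\
\Big\downarrow&&\Big\downarrow\\
(\Dcal^*,\Dcal^\st,\Dcal)&\cong&(Y^*,\ Y,\ Y^\circ).
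\end{array}
\]
Moreover, the image of $\Mcal$ is the preimage of $Y^\circ$ in $Z$.
\end{theorem}

\begin{proof}
The lower row is Theorem \ref{DMint}. The schemes $\Mcal^*$ and $Z^*$ are
normal, flat over $\Ocal$ and finite over $Y^*$. By Theorem \ref{HLthm}(ii)
they are birational to the same hypersurface, so both are its normalization.

The morphisms from $\Mcal'$ and $\Mcal$ to $Y$ are affine, hence so are their
open immersions into $Z$. The complements are therefore of pure codimension
one. By Proposition \ref{fibers} they have no vertical components. So they are
the closures of their generic fibers, which are given by Theorem
\ref{HLthm}(ii). The last assertion is part of Proposition \ref{fibers}.
\end{proof}

Along the mirrors the stacks differ already over $\CC$. Away from them they
agree. We state this over $\Ocal_\pp$, with $E$ and $A_v$ as in Section
\ref{prym}. Put $\bar G=G/\mu_2$, where $\mu_2\subset\GL_2$ is the scalar
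subgroup, which acts trivially.

\begin{theorem}\label{stacks}
\leavevmode
\begin{enumerate}
\item[(i)] The family $A_v$ defines an isomorphism
$[U/\bar G]\cong\Ycal^\circ$.
\item[(ii)] For $v\in U(k)$, the Mordell--Weil group of $W_v$ is isomorphic to
$\Hom_\Ocal(E,A_v)$. A section of height $h$ corresponds to a homomorphism of
norm $3h/2$.
\item[(iii)] The stack $[U_o/(\GL_2/\mu_2)]$ is isomorphic to the stack of
pairs $(A,\phi)$, with $A$ in $\Ycal^\circ$ and $\phi:E\to A$ of norm $6$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The $\bar G$-equivariance of $A_v$ extends from the generic fiber, since
$\bar G\times U$ is normal. So we have a morphism of smooth stacks, which is an
isomorphism over $K$ by Theorem \ref{HLthm}(i). Its source is separated by the
theorem of Matsusaka and Mumford \cite{MM}.

The stabilizer of $v$ is a subgroup scheme of the automorphism scheme of the
K3 surface $W_v$. In every characteristic the latter is \'etale \cite{RS} and
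acts faithfully on $H^2(W_v,\QQ_\ell)$ \cite[Theorem 1.4]{Keum}. The
isomorphism of Lemma \ref{kunneth} is equivariant and extends over $U$, as
both sides are lisse there. So the stabilizer acts faithfully on $A_v$, and
our morphism is representable. It is bijective on geometric points by Theorem
\ref{DMint}. By Zariski's main theorem it is an isomorphism.

(ii) First let $p=0$. A section of $W_v$ is an equivariant morphism
$C_v\to E$, or equivalently an $\Ocal$-linear map $A_v\to E$. We dualize it
and use the isomorphism $\lambda\,\iota(\theta)^{-1}$ to obtain
$\phi:E\to A_v$. This is an isomorphism of groups.

Under Lemma \ref{kunneth}, the class of the section is a fixed multiple of the
class of $\phi$. The intersection form is a fixed multiple of the product of
the polarizations. So the norm is a universal multiple of the height. To find
it, take a very general $v\in U_o(\CC)$. Then $\Hom_\Ocal(E,A_v)$ is generated
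by a $6$-vector. The height of a nonzero section $\sigma$ is
$4+2\,\sigma\cdot\sigma_0$, and $(0,0)$ attains the minimum $4$. The factor is
therefore $3/2$.

Now let $p>0$. Both groups embed in $P_v(1)$, compatibly with specialization.
So it suffices to show that each nonzero element of either group lifts along
some lift of $v$ to characteristic zero. For a section we need only lift its
line bundle. In the formal deformation space of $v$ in $U$, the element
deforms over a locus given by one equation, by Proposition \ref{models}(ii)
and \cite[1.5]{Deligne}. If that locus had no point of characteristic zero, it
would contain the special fiber. Then $P(1)$ would have a nonzero vector with
finite monodromy at the generic point of $U_k$. This contradicts (i) and
Proposition \ref{monodromy}.

(iii) The section $(0,0)$ gives a homomorphism of norm $6$ over $(U_o)_K$,
which extends over $U_o$ by normality. This defines a morphism between the two
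stacks. Both are normal, flat over $\Ocal_\pp$, and representable and
separated over $\Ycal^\circ$. Their fibers over $v$ consist of the sections of
height $4$ and of the homomorphisms of norm $6$. By (ii) the morphism is
bijective on these fibers, and Zariski's main theorem applies again.
\end{proof}

Let $\Zcal'\subset\Zcal(6)$ be the complement of $\Delta(6)\cup\Delta(9)$. The
scalar automorphisms force the weight of a nonzero automorphic form on $\Ycal$
or $\Zcal'$ to be divisible by $6$.

\begin{theorem}\label{forms}
There is a constant $\kappa\in K^\times$ such that $F\mapsto\kappa^{-m}\hat F$
defines isomorphisms of graded $\Ocal$-algebras
\[
\bigoplus_{m\in\ZZ}H^0(\Ycal,\Lcal^{6m})\cong I,\qquad
\bigoplus_{m\in\ZZ}H^0(\Zcal',\Lcal^{6m})\cong
\bigoplus_{m\ge0}\Ocal[H_4\times H_6]^{\SL_2}_{6m}.
\]
In particular the second algebra is finitely generated, and its $\proj$ is
Miranda's compactification $\Mcal^M$ over $\Ocal$.
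\end{theorem}

\begin{proof}
The line $\Lcal^6$ is unaffected by a $\mu_6$-twist. So $\eta^6$ trivializes
the pullback of $\Lcal^6$ to $U_K$ under $v\mapsto A_v$. The fiber of $U$ at
$\pp$ is integral. Hence $\eta^6$ times a suitable power of a uniformizer
generates this line bundle on all of $U$ over $\Ocal_\pp$. For almost all
$\pp$ the exponent is zero. So there is a $\kappa$ such that $\kappa\eta^6$ is
a generator for every $\pp$.

By Theorem \ref{HLthm}(i) and (iii), our maps are isomorphisms over $K$. The
stacks are normal. So a form over $K$ is integral exactly when it is regular
at the generic point of every fiber. By Theorems \ref{main} and \ref{stacks}
and Proposition \ref{fibers}, this can be tested on $U$, respectively $U_o$.
There we have $F=\kappa^{-m}\hat F\cdot(\kappa\eta^6)^m$. The condition is thus
that the polynomial $\kappa^{-m}\hat F$ on $V$, respectively $V_o$, has
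coefficients in $\Ocal$.
\end{proof}

We have not computed $\kappa$. It affects only the normalization of these
isomorphisms.

\section{The primes $2$ and $3$}\label{small}
In characteristic $2$ we can make $a=0$. Then $W_v$ is smooth exactly when the
curve $y^2+by=c$ is. So Theorem \ref{DMint} gives a bijection between
$Y^\circ(k)$ and the isomorphism classes of smooth hyperelliptic curves of
genus $5$. In characteristic $3$ we can make $b=0$, and the smooth
Artin--Schreier curves $x^3-a^2x+c=0$ of genus $10$ take over this role.

Rational elliptic surfaces have eight moduli in these characteristics as well.
They are given by equations
\[
y^2+e_1xy+e_3y=x^3+e_2x^2+e_4x+e_6,\qquad e_i\in H_i .
\]
The period map is a rational map from this space of equations over $\Ocal$ to
$Y$.

\begin{proposition}\label{wild}
For $p=2,3$ the period map is defined at the general rational elliptic surface
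of characteristic $p$. The image of these surfaces has dimension at most $2$
for $p=2$, and at most $4$ for $p=3$.
\end{proposition}

\begin{proof}
Let $c$ be the discriminant of the equation. In characteristic zero it is a
constant multiple of $f_0^3+f_1^2$. By Theorem \ref{DMint}, the period map is
therefore given by the triple $(0,0,c)$ wherever that triple is stable.

Since $p$ divides $12$, the derivative $c'$ is a form of degree $10$. If
$(0,0,c)$ is not stable, then $c$ agrees with a $p$th power to order $6$ at
some point, and so $c'$ vanishes there to order at least $5$. Stability is
open, so it suffices to give one example where this does not happen.

For $p=2$ we keep only $e_1$ and $e_3$, with $g=e_1e_3$ square free. Then
$c=g^3+e_3^4$ and $c'=g^2g'$. For $p=3$ we keep only $e_2$ and $e_4$, with
$g=e_2e_4$ square free. Then $c=g^2-e_4^3$ and $c'=2gg'$. In both cases $g'$ is
a form of degree at most $4$ that is prime to $g$. So the zeros of $c'$ have
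order at most $4$.

The triples $(0,0,c)$ form a space of dimension $13$. It is preserved by
$H_6\rtimes\GL_2$ if $p=2$, and by $H_4\rtimes\GL_2$ if $p=3$. These subgroups
of $G$ have dimension $11$ and $9$, and stable points have finite stabilizers.
The bounds follow.
\end{proof}

So $p\ge5$ is exactly the range of positive characteristics in which the
period map is an isomorphism for rational elliptic surfaces themselves.

\appendix
\section{Abelian schemes over the Eisenstein ring}
Here we prove Proposition \ref{models}. Much of it is known in greater
generality: see \cite{KRglobal,PR,RSZ} for (i), and \cite{Howard,Yao} for
special divisors at ramified primes. We give an argument that treats all
primes at once.

\subsection{The stack $\Ycal$}
Let $H$ be the first de Rham homology of an abelian scheme with an action of
$\Ocal$, and let $\Fil$ be the kernel of its map to the Lie algebra. The sheaf
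$H$ is locally free over the tensor product of $\Ocal$ with the structure
sheaf. Hence
\[
H_-=(\iota(\omega)-\omega)H,\qquad H_+=(\iota(\omega)-\bar\omega)H
\]
are subbundles of half the rank, on which $\iota(\omega)$ acts as $\bar\omega$
and $\omega$. For $E$ in $\Ecal$ we have $\Fil=H_-$.

For a triple $(A,\iota,\lambda)$ write $\lambda=u\,\iota(\theta)$. Then $u$ is
an isomorphism with $u^\vee=-u$. It defines a perfect symmetric form on $H$,
for which $\iota(\omega)$ is an isometry and $\Fil$ and $H_\pm$ are
Lagrangian. Under \eqref{signature}, $\Pi=\Fil\cap H_-$ is a hyperplane of
$H_-$, and $H_-/\Pi$ is a subbundle of $H/\Fil$.

Conversely, over a local base each hyperplane $\Pi$ comes from exactly one
$\Ocal$-stable Lagrangian satisfying \eqref{signature}. If $\theta$ is
invertible, it is $\Pi\oplus(\Pi^\perp\cap H_+)$. If $2$ is invertible,
consider the hyperbolic plane $\Pi^\perp/\Pi$. Its isotropic line $H_-/\Pi$ has
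a unique isotropic complement. The preimage of that complement is the required
Lagrangian, and it is $\Ocal$-stable by uniqueness.

By Grothendieck--Messing theory \cite{Messing}, the lifts of a point of
$\Ycal$ over a square zero thickening therefore correspond to the lifts of
$\Pi$. So $\Ycal$ is smooth of relative dimension $9$.

Condition \eqref{signature} is locally closed. To see that it is closed, we
must exclude that the rank of $H_-\to H/\Fil$ drops from $1$ to $0$ under
specialization. Where $\theta$ is invertible, this rank is locally constant.
Where $2$ is invertible its parity is, because that holds for the dimension of
the intersection of two Lagrangians of a symmetric form.

\subsection{The complex fiber}
The homology of a complex point of $\Ycal$ carries a Hermitian form $\psi$ of
signature $(9,1)$, with $\psi/\theta$ unimodular. The Riemann form is the
trace of $\pm\psi/\theta$. A primitive isotropic vector lies in a hyperbolic
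plane, which splits off. The complement gives an even unimodular definite
$\ZZ$-lattice of rank $16$, with an isometry of order $3$ that has no nonzero
fixed vector. The lattice $D_{16}^+$ has no such isometry, so we get
$E_8\perp E_8$. By \cite[Appendix]{HL} the Hermitian lattice is then
$\Lambda$. This completes the proof of (i).

An element of $\Hom_\Ocal(E,A)$ is given by a vector $z\in\Lambda$ orthogonal
to the period, and its norm is $\psi(z,z)$.

\subsection{The special divisors}
Over a square zero thickening, $\phi:E\to A$ lifts exactly when the map of line
bundles $H_-(E)\to H_-(A)/\Pi$ vanishes. Let $J$ be the ideal of the locus
where $\phi$ deforms, in a deformation ring with maximal ideal $\mathfrak m$.
Applying this criterion to the thickening with ideal $J/\mathfrak mJ$ shows
that $J$ is principal. This proves (ii).

The hyperplanes that contain a given line form a projective space. So
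$\Zcal(n)$ is smooth over $\Ocal$ at the geometric points where
$\phi_*H_-(E)\ne0$. This holds whenever $n$ is invertible. Suppose then that
$n\in\{3,6\}$ and $\phi_*H_-(E)=0$.

If $p=3$, then $H_-(E)=\iota(\theta)H(E)$. So $\phi\theta$ is zero on de Rham
homology, and hence divisible by $3$. Thus $\phi=\theta\phi_1$, where $\phi_1$
has norm $1$ or $2$. But every norm is divisible by $3$, because $\lambda$ is
divisible by $\theta$. This is a contradiction.

If $p=2$, then $n=6$ and $E$ is supersingular. The kernel of $\phi$ meets
$E[2]$ nontrivially, so $\phi$ factors through Frobenius. This gives a map
$\phi_1:E^{(2)}\to A$ of norm $3$, which is injective on de Rham homology. The
action of $\Ocal$ on $\Lie E^{(2)}$ is the conjugate one, so that $\Fil=H_+$
for $E^{(2)}$. In any deformation of $(E^{(2)},A,\phi_1)$ the line
$\Fil\cap H_+$ of $A$ must then be the image of $H_+(E^{(2)})$. This determines
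$\Fil$. So these triples are rigid, and since they are parametrized by a stack
of finite type, they are finite in number.

Thus $\Zcal(3)$ is smooth. The stack $\Zcal(6)$ is locally a hypersurface in a
regular stack of dimension $10$, and is smooth over $\Ocal$ outside finitely
many points. It is therefore flat, and it is normal by Serre's criterion. This
proves (iii).

\begin{thebibliography}{99}

\bibitem{Achter} J.D.~Achter: \textit{Arithmetic occult period maps},
Algebr.\ Geom.\ 7 (2020), \texttt{arXiv:1904.04288}.

\bibitem{ArtinRes} M.~Artin: \textit{Algebraic construction of Brieskorn's
resolutions}, J.~Algebra 29 (1974), 330--348.

\bibitem{ArtinRDP} M.~Artin: \textit{Coverings of the rational double points in
characteristic $p$}, in: Complex Analysis and Algebraic Geometry, Iwanami
Shoten, Tokyo 1977, 11--22.

\bibitem{Deligne} P.~Deligne: \textit{Rel\`evement des surfaces K3 en
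caract\'eristique nulle}, in: Lecture Notes in Math.\ 868, Springer 1981,
58--79.

\bibitem{DM} P.~Deligne, G.D.~Mostow: \textit{Monodromy of hypergeometric
functions and non-lattice integral monodromy}, Publ.\ Math.\ IHES 63 (1986),
5--89.

\bibitem{SGA3} M.~Demazure, A.~Grothendieck: \textit{Sch\'emas en groupes I}
(SGA 3), Lecture Notes in Math.\ 151, Springer 1970.

\bibitem{FC} G.~Faltings, C.-L.~Chai: \textit{Degeneration of Abelian
Varieties}, Springer 1990.

\bibitem{SGA2} A.~Grothendieck: \textit{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux} (SGA 2),
North-Holland 1968.

\bibitem{HM} M.~Hattori, Y.~Maeda: \textit{K-moduli wall crossing and
automorphic forms for the moduli space of rational elliptic surfaces},
\texttt{arXiv:2610.10777}.

\bibitem{HL} G.~Heckman, E.~Looijenga: \textit{The moduli space of rational
elliptic surfaces}, in: Algebraic Geometry 2000, Azumino, Adv.\ Stud.\ Pure
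Math.\ 36 (2002), 185--248.

\bibitem{Howard} B.~Howard: \textit{Complex multiplication cycles and
Kudla--Rapoport divisors II}, Amer.\ J.\ Math.\ 137 (2015), 639--698.

\bibitem{Keum} J.~Keum: \textit{Orders of automorphisms of K3 surfaces},
Adv.\ Math.\ 303 (2016), 39--87.

\bibitem{KRocc} S.~Kudla, M.~Rapoport: \textit{On occult period maps},
Pacific J.\ Math.\ 260 (2012), 565--581.

\bibitem{KRglobal} S.~Kudla, M.~Rapoport: \textit{Special cycles on unitary
Shimura varieties II: global theory}, J.~reine angew.\ Math.\ 697 (2014),
91--157.

\bibitem{Looijenga} E.~Looijenga: \textit{Compactifications defined by
arrangements I: the ball quotient case}, Duke Math.\ J.\ 118 (2003), 151--187.

\bibitem{MM} T.~Matsusaka, D.~Mumford: \textit{Two fundamental theorems on
deformations of polarized varieties}, Amer.\ J.\ Math.\ 86 (1964), 668--684.

\bibitem{Messing} W.~Messing: \textit{The Crystals Associated to
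Barsotti--Tate Groups}, Lecture Notes in Math.\ 264, Springer 1972.

\bibitem{Miranda} R.~Miranda: \textit{The moduli of Weierstrass fibrations over
$\PP^1$}, Math.\ Ann.\ 255 (1981), 379--394.

\bibitem{Mostow} G.D.~Mostow: \textit{Generalized Picard lattices arising from
half-integral conditions}, Publ.\ Math.\ IHES 63 (1986), 91--106.

\bibitem{NN} M.S.~Narasimhan, M.V.~Nori: \textit{Polarisations on an abelian
variety}, Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ 90 (1981), 125--128.

\bibitem{PR} G.~Pappas, M.~Rapoport: \textit{Local models in the ramified case
III: unitary groups}, J.~Inst.\ Math.\ Jussieu 8 (2009), 507--564.

\bibitem{RSZ} M.~Rapoport, B.~Smithling, W.~Zhang: \textit{On Shimura varieties
for unitary groups}, \texttt{arXiv:1906.12346}.

\bibitem{RS} A.N.~Rudakov, I.R.~Shafarevich: \textit{Inseparable morphisms of
algebraic surfaces}, Math.\ USSR Izv.\ 10 (1976), 1205--1237.

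\bibitem{SOS} T.~Sekiguchi, F.~Oort, N.~Suwa: \textit{On the deformation of
Artin--Schreier to Kummer}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 22 (1989),
345--375.

\bibitem{Seshadri} C.S.~Seshadri: \textit{Geometric reductivity over arbitrary
base}, Adv.\ Math.\ 26 (1977), 225--274.

\bibitem{VZ} A.~Vasiu, T.~Zink: \textit{Purity results for $p$-divisible groups
and abelian schemes over regular bases of mixed characteristic},
Doc.\ Math.\ 15 (2010), 571--599.

\bibitem{Yao} H.~Yao: \textit{A Kudla--Rapoport formula for exotic smooth
models of odd dimension}, \texttt{arXiv:2404.14431}.

\end{thebibliography}
\end{document}
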